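\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ideal}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Jordan canonical form of\\ the Fr\'{e}chet derivative of a matrix function:\\
A short proof by rescaling two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\F$ be an algebraically closed field of characteristic $0$. V.~Noferini has
determined the Jordan canonical form of the formal Fr\'{e}chet derivative of a
polynomial matrix function over $\F$, and also that of
$\sum_{i,j} a_{ij}(X^i \otimes Y^j)$ in the generic case. We give a short and
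self-contained proof of both results. On a pair of Jordan blocks, these matrices
act as multiplication by a polynomial on $\F[x,y]/\ideal{x^m,y^n}$. After $x$ and
$y$ are multiplied by suitable units, that polynomial becomes, up to an additive
constant, either $x^k+y^{k'}$ or $x^d+x^{d-1}y+\dots+y^d$. The Jordan blocks are
then read off from the monomial basis.
\end{abstract}

\section{Motivation and statement of the problem}

The Fr\'{e}chet derivative of a matrix function $f$ at $W \in \C^{n \times n}$ is
the linear part of the map $E \mapsto f(W+E)-f(W)$. Research Problem 3.11 in
N.~Higham's book \cite{Higham} asks for its Jordan canonical form (JCF). An
analytic $f$ has the same derivative at $W$ as a suitable interpolating polynomial
\cite[Theorem 6.6.14]{HJ}, so the question is an algebraic one. We work throughout
over an algebraically closed field $\F$ of characteristic zero.

To a polynomial $p(x,y)=\sum_{i,j} a_{ij}x^iy^j \in \F[x,y]$ and two square
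matrices $X,Y$ over $\F$ we attach the matrix
\begin{equation}\label{eq:P}
P(X,Y)=\sum_{i,j} a_{ij}\,(X^i \otimes Y^j).
\end{equation}
Following \cite{Noferini}, the \emph{bivariate Jordan problem} is to find the JCF
of \eqref{eq:P} from $p$ and the JCFs of $X$ and $Y$. The
\emph{Fr\'{e}chet-Jordan problem} is the case
\begin{equation}\label{eq:dd}
p(x,y)=\frac{f(x)-f(y)}{x-y}, \qquad f \in \F[w].
\end{equation}
For this $p$, the matrix $P(W^T,W)$ represents the Fr\'{e}chet derivative of $f$
at $W$; see \cite[Theorem 5.1]{Kressner}.

The case $p=x+y$ goes back to W.~Roth \cite{Roth}, and C.~Norman \cite{Norman}
treated the case in which neither partial derivative of $p$ vanishes at a pair of
eigenvalues. V.~Noferini solved the bivariate Jordan problem when at least one of
them is nonzero \cite[Theorem 3.1]{Noferini}. His main result is the solution of
the Fr\'{e}chet-Jordan problem \cite[Theorem 4.2]{Noferini}, which consists of a
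closed formula for distinct eigenvalues \cite[Theorem 4.4]{Noferini} and a formula
in terms of ranks of integer Toeplitz matrices for equal eigenvalues
\cite[Theorem 4.12]{Noferini}. These three statements have three separate proofs.
The first solves block Toeplitz similarity equations, one superdiagonal at a time.
The second combines a lemma on commuting matrices with Roth's theorem and with the
JCF of a function of a Jordan block. The third also uses identities between Hasse
derivatives, a theorem on algebraic power series, and a filtration of $\F^{mn}$.

We know of no other proof of the main result. In this paper we obtain all three
statements, at full strength, from a single change of variables. The
simplifications are the following.
\begin{itemize}
\item[(i)] Every unit factor is absorbed into the variables. Each reduction then
becomes one identity between power series, which also gives the similarity
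explicitly.
\item[(ii)] The generic bivariate problem and the Fr\'{e}chet-Jordan problem for
distinct eigenvalues turn out to be instances of one statement,
Theorem~\ref{thm:two}, which has a proof of a few lines. It also covers some
critical points of $p$, where \cite{Noferini} gives only bounds.
\item[(iii)] No result on Jordan forms is quoted, other than their existence and
uniqueness. In particular, Roth's theorem is proved along the way.
\end{itemize}

Several ingredients are borrowed. The use of $\F[x,y]/\ideal{x^m,y^n}$ for tensor
products of Jordan blocks is standard \cite{II}, and this ring appears in
\cite{Noferini} too. The automorphism in Lemma~\ref{lem:rescale} was used by
G.~McNinch \cite[Section 4.1]{McNinch} to reduce the case $k=k'=1$ of
Theorem~\ref{thm:two} to $x+y$. Sorting monomials by the residues of their
exponents is a known device for power sums; see \cite[Section 3]{JKL}. Our proof of
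Roth's theorem is a version of the classical induction for the Clebsch--Gordan
formula. Finally, the auxiliary polynomial $\varphi$ of Section~\ref{sec:frechet},
the idea of extracting its $(d+1)$-th root, and the Toeplitz matrices come from
\cite{Noferini}.

The paper is organized as follows. Section~\ref{sec:prelim} sets up the change of
variables. We apply it to the bivariate Jordan problem in Section~\ref{sec:biv} and
to the Fr\'{e}chet-Jordan problem in Section~\ref{sec:frechet}.
Section~\ref{sec:concl} contains some closing comments.

\section{Preliminaries}\label{sec:prelim}

Replacing $X$ and $Y$ by $S^{-1}XS$ and $T^{-1}YT$ conjugates \eqref{eq:P} by
$S \otimes T$, and Kronecker products distribute over direct sums up to a
permutation of the basis. Hence $P(X,Y)$ is similar to the direct sum of the
matrices $P(J_m(\lambda),J_n(\mu))$, over all pairs formed by a Jordan block
$J_m(\lambda)=\lambda I_m+N_m$ of $X$ and a Jordan block $J_n(\mu)=\mu I_n+N_n$ of
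$Y$. From now on we fix one such pair, and we set
\[
z(x,y):=p(\lambda+x,\mu+y)-p(\lambda,\mu), \qquad
A=A_{m,n}:=\F[x,y]/\ideal{x^m,y^n}.
\]
The monomials $x^iy^j$ with $0 \le i<m$ and $0 \le j<n$ form a basis of $A$. A
formal power series $g \in \F[[x,y]]$ acts on $A$ by multiplication, and we denote
this linear map by $M(g)$. If we identify $x^iy^j$ with the canonical basis vector
$e_{m-i} \otimes e_{n-j}$, then $N_m \otimes I_n=M(x)$ and $I_m \otimes N_n=M(y)$.
Therefore
\begin{equation}\label{eq:model}
P(J_m(\lambda),J_n(\mu))=p(\lambda,\mu)I_{mn}+M(z).
\end{equation}
The map $M(z)$ is nilpotent, and our task is to find the sizes of its Jordan
blocks.

A \emph{unit} is an invertible element of $\F[[x,y]]$, that is, a series
$\alpha=c(1+\eta)$ where $0 \ne c \in \F$ and $\eta(0,0)=0$. For every $k \ge 1$,
the binomial series
\[
\alpha^{1/k}:=c^{1/k}\sum_{i \ge 0}\binom{1/k}{i}\eta^i
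\]
is a unit whose $k$-th power is $\alpha$; here $c^{1/k}$ is any $k$-th root of $c$.
If $\alpha$ involves only one variable, then so does $\alpha^{1/k}$.

\begin{lemma}\label{lem:rescale}
If $\alpha,\beta$ are units and $g \in \F[x,y]$, then $M(g(\alpha x,\beta y))$ is
similar to $M(g)$.
\end{lemma}

\begin{proof}
Since $(\alpha x)^m=(\beta y)^n=0$ in $A$, the substitution $x \mapsto \alpha x$,
$y \mapsto \beta y$ defines an algebra homomorphism $\Phi:A \to A$. It sends each
basis monomial to a nonzero multiple of itself plus terms of higher degree, so it
is invertible. The identity $\Phi(ga)=\Phi(g)\Phi(a)$, for $a \in A$, says that
$\Phi\,M(g)=M(g(\alpha x,\beta y))\,\Phi$.
\end{proof}

\section{The bivariate Jordan problem}\label{sec:biv}

\subsection{Two-term case: Full solution}

For integers $s,t \ge 0$, let $L(s,t)$ denote the list of the $\min(s,t)$ numbers
\[
s+t-1,\quad s+t-3,\quad \dots,\quad |s-t|+1.
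\]

\begin{theorem}\label{thm:two}
Suppose that $z=\alpha x^k+\beta y^{k'}$ in $A$, for some units $\alpha,\beta$ and
some integers $k,k' \ge 1$. Define
\[
s_i=\left\lceil \frac{m-i}{k} \right\rceil \quad (0 \le i<\min(k,m)), \qquad
t_j=\left\lceil \frac{n-j}{k'} \right\rceil \quad (0 \le j<\min(k',n)).
\]
Then the sizes of the Jordan blocks of $P(J_m(\lambda),J_n(\mu))$, all of which
have eigenvalue $p(\lambda,\mu)$, are obtained by concatenating the lists
$L(s_i,t_j)$ over all pairs $(i,j)$.
\end{theorem}

Explicitly, if $m=ak+b$ with $0 \le b<k$, then $s_i=a+1$ for $i<b$ and $s_i=a$
for $i \ge b$. The $t_j$ are described in the same way.

\begin{example}
Let $p=(1+y)x^2+(1+x)y^3$ and $X=Y=N_4$, so that both partial derivatives of $p$
vanish at $(\lambda,\mu)=(0,0)$. Here $(s_i)=(2,2)$ and $(t_j)=(2,1,1)$, and the
Jordan blocks of $P(X,Y)$ have sizes $3,3,2,2,2,2,1,1$.
\end{example}

We first prove the case $z=x+y$, which is Roth's theorem \cite[Theorem 2]{Roth}.

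\begin{lemma}\label{lem:roth}
The sizes of the Jordan blocks of $M(x+y)$ on $A_{m,n}$ are given by $L(m,n)$.
\end{lemma}

\begin{proof}
We use induction on $\min(m,n)$. If $\min(m,n)=0$, then $A_{m,n}=0$ and the list
is empty. Otherwise, put $v=x+y$ and $\nu=m+n-1$. In $A_{m,n}$ we have $v^\nu=0$
and $v^{\nu-1}=\binom{m+n-2}{m-1}x^{m-1}y^{n-1} \ne 0$. Thus
$1,v,\dots,v^{\nu-1}$ is a Jordan chain of maximal length, and its span $C$ has an
invariant complement $D$. (To see this, let $\tau(a)$ be the coefficient of
$x^{m-1}y^{n-1}$ in $a$, and let $D=\{a : \tau(v^ia)=0 \text{ for } 0 \le i<\nu\}$.
This subspace is invariant and has codimension at most $\nu$. It meets $C$
trivially, because $\tau(v^i)\neq 0$ exactly when $i=\nu-1$.)

On $\F[x,y]=\F[x,v]$, the derivation
$\partial=\frac{\partial}{\partial x}-\frac{\partial}{\partial y}$ acts by
$\partial(x^iv^j)=i\,x^{i-1}v^j$. So it is surjective, it commutes with
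multiplication by $v$, and it annihilates the powers of $v$. It also maps
$\ideal{x^m,y^n}$ into $\ideal{x^{m-1},y^{n-1}}$, and hence it induces a surjection
$A_{m,n} \to A_{m-1,n-1}$. The kernel of this surjection contains $C$ and has
dimension $mn-(m-1)(n-1)=\nu$, so it equals $C$. Therefore $M(v)$ on $D$ is similar
to $M(v)$ on $A_{m-1,n-1}$. By induction, the block sizes are $\nu$ followed by
$L(m-1,n-1)$, and this list is $L(m,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have $z=(\alpha^{1/k}x)^k+(\beta^{1/k'}y)^{k'}$ in $A$, so $M(z)$ is similar to
$M(x^k+y^{k'})$ by Lemma~\ref{lem:rescale}. Now sort the basis monomials by the
residues $i \bmod k$ and $j \bmod k'$ of their exponents. The class $(i,j)$
consists of the monomials $x^{i+ka}y^{j+k'b}$ with $0 \le a<s_i$ and $0 \le b<t_j$,
and it spans an invariant subspace of $M(x^k+y^{k'})$. The map
$x^{i+ka}y^{j+k'b} \mapsto x^ay^b$ identifies this subspace with $A_{s_i,t_j}$, and
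turns $M(x^k+y^{k'})$ into $M(x+y)$. Lemma~\ref{lem:roth} and \eqref{eq:model}
finish the proof.
\end{proof}

\subsection{Generic case}

We can now recover \cite[Theorem 3.1]{Noferini}.

\begin{corollary}\label{cor:generic}
Suppose that $\frac{\partial p}{\partial x}(\lambda,\mu) \ne 0$ or that $m=1$. Let
$r$ be the least integer with $1 \le r<n$ and
$\frac{\partial^r p}{\partial y^r}(\lambda,\mu) \ne 0$, or let $r=n$ if there is
none. Write $n=ar+b$ with $0 \le b<r$. Then the sizes of the Jordan blocks of
$P(J_m(\lambda),J_n(\mu))$ are given by $r-b$ copies of $L(m,a)$ and $b$ copies of
$L(m,a+1)$. The same holds with the roles of $(x,\lambda,m)$ and $(y,\mu,n)$
exchanged. In particular, if both first partial derivatives are nonzero at
$(\lambda,\mu)$, then the sizes are given by $L(m,n)$.
\end{corollary}

\begin{proof}
Write $z(x,y)-z(0,y)=\alpha x$ and $z(0,y)=\beta y^r$, with $\alpha,\beta$
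polynomials, so that $z=\alpha x+\beta y^r$. By hypothesis, $\alpha$ is a unit if
$m>1$, and $\beta$ is a unit if $r<n$. If $m=1$ (resp.\ $r=n$), then $x$ (resp.\
$y^r$) is zero in $A$, and we may replace $\alpha$ (resp.\ $\beta$) by $1$. Now
apply Theorem~\ref{thm:two} with $(k,k')=(1,r)$. The exchanged statement follows
in the same way, with $(k,k')=(r,1)$.
\end{proof}

\section{The Fr\'{e}chet-Jordan problem}\label{sec:frechet}

Let $p$ have the form \eqref{eq:dd}. If $\deg f \le 1$, then \eqref{eq:P} is a
scalar matrix, so we assume $\deg f \ge 2$. Subtract from $f$ its secant through
$\lambda$ and $\mu$, or its tangent at $\lambda$ if $\lambda=\mu$:
\[
\varphi(w):=f(w)-f(\lambda)-p(\lambda,\mu)(w-\lambda).
\]
This is a nonzero polynomial that vanishes at $\lambda$ and at $\mu$. Let $k$ and
$k'$ be the respective multiplicities of these roots. If $\lambda=\mu$, then
$p(\lambda,\lambda)=f'(\lambda)$ and $k=k'=d+1$, where $d \ge 1$ is the
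multiplicity of $\lambda$ as a root of $f'(w)-f'(\lambda)$. In all cases,
\eqref{eq:dd} gives
\begin{equation}\label{eq:key}
(\lambda-\mu+x-y)\,z=\varphi(\lambda+x)-\varphi(\mu+y).
\end{equation}

The answer for $\lambda=\mu$ involves the following matrices, which are those of
\cite[Definition 4.10]{Noferini}. We do not need to assume $m \le n$.

\begin{definition}\label{def:R}
For $1 \le q \le m+n-1$, let $u_q=\min(q,m,n,m+n-q)$. Given $d,\ell \ge 1$, let
$\gamma_i$ be the coefficient of $w^i$ in $(1+w+\dots+w^d)^\ell$, with $\gamma_i=0$
for $i<0$. For $\ell d+1 \le q \le m+n-1$, let $R_q^{(\ell)}$ be the
$u_{q-\ell d} \times u_q$ Toeplitz matrix with entries
\[
(R_q^{(\ell)})_{ij}=\gamma_{j-i+c_q}, \qquad c_q=\min(\max(q-n,0),\ell d).
\]
\end{definition}

We can now state the main result of \cite{Noferini}, namely Theorem 4.2 together
with Theorems 4.4 and 4.12 of that paper.

\begin{theorem}\label{thm:main}
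Let $p$ have the form \eqref{eq:dd}, with $\deg f \ge 2$. The JCF of \eqref{eq:P}
is the direct sum of the following contributions, one for each pair of Jordan
blocks $J_m(\lambda)$ of $X$ and $J_n(\mu)$ of $Y$.
\begin{enumerate}
\item If $\lambda \ne \mu$, the blocks have eigenvalue
$\frac{f(\lambda)-f(\mu)}{\lambda-\mu}$. Their sizes are obtained by concatenating
the lists
\[
L\left(\left\lceil \frac{m-i}{k} \right\rceil,
\left\lceil \frac{n-j}{k'} \right\rceil\right), \qquad
0 \le i<\min(k,m), \quad 0 \le j<\min(k',n).
\]
\item If $\lambda=\mu$, the blocks have eigenvalue $f'(\lambda)$. For each
$\ell \ge 1$, the number of blocks of size $\ell$ is
$2\mathfrak{N}_\ell-\mathfrak{N}_{\ell-1}-\mathfrak{N}_{\ell+1}$, where
\[
\mathfrak{N}_0=0, \qquad
\mathfrak{N}_\ell=mn-\sum_{q=\ell d+1}^{m+n-1}\rank R_q^{(\ell)} \quad (\ell \ge 1).
\]
In particular, if $d \ge m+n-1$, then all the sums are empty and there are $mn$
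blocks of size $1$.
\end{enumerate}
\end{theorem}

By Section~\ref{sec:prelim}, it only remains to find the block sizes of $M(z)$. We
do so in the next two subsections.

\subsection{Distinct eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 1]
The polynomials $\varphi(\lambda+x)$ and $\varphi(\mu+y)$ are unit multiples of
$x^k$ and $y^{k'}$, respectively, and $\lambda-\mu+x-y$ is a unit. So
\eqref{eq:key} gives $z=\alpha x^k+\beta y^{k'}$ with units $\alpha,\beta$, and
Theorem~\ref{thm:two} applies.
\end{proof}

\subsection{Equal eigenvalues}

Write $h_d(x,y)=x^d+x^{d-1}y+\dots+y^d$, so that $(x-y)h_d(x,y)=x^{d+1}-y^{d+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 2]
We have $\varphi(\lambda+w)=w^{d+1}g(w)$ with $g(0) \ne 0$. Put
\[
\psi(w):=w\,g(w)^{1/(d+1)}=\sum_{i \ge 1}\psi_iw^i, \qquad
\Delta:=\sum_{i \ge 1}\psi_i\,h_{i-1}(x,y).
\]
Then $\psi(x)-\psi(y)=(x-y)\Delta$, and $\Delta$ is a unit because $\psi_1 \ne 0$.
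By \eqref{eq:key},
\[
(x-y)\,z=\psi(x)^{d+1}-\psi(y)^{d+1}=(x-y)\,\Delta\,h_d(\psi(x),\psi(y)).
\]
We cancel $x-y$ in the integral domain $\F[[x,y]]$. Since $h_d$ is homogeneous of
degree $d$, we obtain
\[
z=h_d\big(\Delta^{1/d}\psi(x),\ \Delta^{1/d}\psi(y)\big).
\]
The two arguments are unit multiples of $x$ and $y$, respectively. By
Lemma~\ref{lem:rescale}, $M(z)$ is similar to $M(h_d)$.

We now write down the matrix of $M(h_d)^\ell$. For $1 \le q \le m+n-1$, let
$U_q \subseteq A$ be spanned by the basis monomials of degree $q-1$. These are the
$u_q$ monomials $x^ay^{q-1-a}$ with $\max(q-n,0) \le a<\min(q,m)$, and we order
them by increasing $a$. Multiplication by $h_d^\ell=\sum_i\gamma_ix^iy^{\ell d-i}$
raises degrees by $\ell d$. Its rank is therefore the sum of the ranks of its
restrictions $U_{q-\ell d} \to U_q$, for $\ell d+1 \le q \le m+n-1$. The exponent
of $x$ in the $j$-th monomial of $U_q$, minus that in the $i$-th monomial of
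$U_{q-\ell d}$, is
\[
j-i+\max(q-n,0)-\max(q-\ell d-n,0)=j-i+c_q.
\]
So the $(j,i)$ entry of the matrix of this restriction is $\gamma_{j-i+c_q}$, and
that matrix is the transpose of $R_q^{(\ell)}$. Hence
$\dim\ker M(z)^\ell=\mathfrak{N}_\ell$ for all $\ell \ge 0$.

Finally, a Jordan block of size $s$ contributes $\min(s,\ell)$ to
$\mathfrak{N}_\ell$. Its contribution to
$2\mathfrak{N}_\ell-\mathfrak{N}_{\ell-1}-\mathfrak{N}_{\ell+1}$ is thus $1$ if
$s=\ell$, and $0$ otherwise.
\end{proof}

Since $W^T$ is similar to $W$, the JCF of the Fr\'{e}chet derivative of $f$ at $W$
is obtained by applying Theorem~\ref{thm:main} to all ordered pairs of Jordan
blocks of $W$.

\begin{example}
Let $f(w)=w^3(w-1)^2$ and $W=J_3(0) \oplus J_3(1)$. For each of the four pairs of
blocks we have $p(\lambda,\mu)=0$ and $\varphi=f$. The pairs $(\lambda,\mu)=(0,1)$
and $(1,0)$ have $\{k,k'\}=\{3,2\}$, and each gives the sizes $2,2,2,1,1,1$. The
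pair $(1,1)$ has $d=1$, and it gives $L(3,3)=(5,3,1)$ by
Corollary~\ref{cor:generic}. The pair $(0,0)$ has $d=2$ and
\[
R_3^{(1)}=\begin{bmatrix}1&1&1\end{bmatrix}, \quad
R_4^{(1)}=\begin{bmatrix}1&1\\1&1\end{bmatrix}, \quad
R_5^{(1)}=\begin{bmatrix}1\\1\\1\end{bmatrix}, \quad
R_5^{(2)}=\begin{bmatrix}3\end{bmatrix}.
\]
Thus $(\mathfrak{N}_\ell)_{\ell \ge 0}=(0,6,8,9,9,\dots)$, and the sizes are
$3,2,1,1,1,1$. Altogether, the Fr\'{e}chet derivative is nilpotent, with one Jordan
block of size $5$, two of size $3$, seven of size $2$, and eleven of size $1$.
\end{example}

\section{Conclusions}\label{sec:concl}

Multiplying $x$ and $y$ by units reduces the Fr\'{e}chet-Jordan problem, as well as
the generic bivariate Jordan problem, to the polynomials $x^k+y^{k'}$ and $h_d$.
For the first, the Jordan blocks are given by a closed formula. For the second,
they are given by the ranks of the matrices $R_q^{(\ell)}$, exactly as in
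\cite{Noferini}. We have not addressed the question of evaluating these ranks in
closed form, which is posed in \cite[Problem 4.19]{Noferini}, nor the bivariate
Jordan problem at a general critical point of $p$.

\end{document}
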